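\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\Rng}{\mathsf{Rng}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\hat{u}}

\begin{document}

\title{A short proof of coalescence for Euclidean geodesics on the Poisson-Delaunay triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coupier and Hirsch proved that, in Euclidean first-passage percolation on the Poisson-Delaunay triangulation or on the Poisson relative neighborhood graph, the semi-infinite geodesics with a given direction coalesce almost surely. We give a short proof, the same for both graphs, that does not use the Burton-Keane argument. We move one distant vertex of a geodesic slightly towards its predecessor. If two geodesics were disjoint, this would shift a Busemann function by a fixed amount, whereas every measurable function of the Poisson process is asymptotically insensitive to such a move. We also recover their sublinear bound on the number of semi-infinite geodesics leaving a large disk.
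\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
\label{introSec}

Coalescence of geodesics with a common direction in planar first-passage percolation (FPP) goes back to Licea and Newman~\cite{LN}, who adapted a counting argument of Burton and Keane~\cite{BK}. Their method was carried over to Poisson-based models by Howard and Newman~\cite{HN} and by Pimentel~\cite{Pim}. Coupier and Hirsch~\cite{CH} then treated the Delaunay triangulation and the relative neighborhood graph with Euclidean edge lengths. This case is harder, because the weights cannot be changed without changing the points that define the graph. The purpose of this paper is to prove their theorem by a different and much shorter argument.

We begin with the two graphs. Let $x,y\in\R^2$ be distinct. For the \emph{Delaunay triangulation} $\Del$, a \emph{window} of the pair $\{x,y\}$ is any open disk with $x$ and $y$ on its boundary. For the \emph{relative neighborhood graph} $\Rng$, the only window is the lens $\{P\in\R^2:\max\{|P-x|,|P-y|\}<|x-y|\}$. Throughout, $G$ stands for either $\Del$ or $\Rng$. For a locally finite set $\varphi\subset\R^2$, the graph $G(\varphi)$ joins $x,y\in\varphi$ by the segment $[x,y]$ if some window of $\{x,y\}$ contains no point of $\varphi$.

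Let $X$ be a Poisson point process of intensity $1$ in $\R^2$. A \emph{path} in $G(X)$ is a sequence of distinct vertices in which consecutive ones are adjacent, and we identify it with the corresponding polygonal line. Let $\ell(x,y)$ be the least Euclidean length of a path from $x$ to $y$. A finite path attaining this minimum is a \emph{geodesic}, and so is a semi-infinite path all of whose finite subpaths are geodesics. A sequence $(y_n)$ in $\R^2$, and in particular a semi-infinite path, has \emph{asymptotic direction} $\hu\in S^1$ if $|y_n|\to\infty$ and $y_n/|y_n|\to\hu$. We write $o$ for the origin, $B_r(P)$ for the closed disk with center $P$ and radius $r$, and $q(P)$ for the vertex closest to $P$, with ties broken lexicographically.

The following standard properties hold almost surely.
\begin{enumerate}
\item[{\bf (P1)}] No three points of $X$ are collinear, no four lie on a circle, and no two pairs are at the same distance.
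\item[{\bf (P2)}] The graph $G(X)$ is connected, its degrees are finite, and its edges meet only in common endpoints. (See~\cite{HNS13} for the connectivity of $\Rng(X)$.)
\item[{\bf (P3)}] Any $x,y\in X$ are joined by exactly one geodesic $\gamma_{x,y}$. (The difference of the lengths of two distinct paths from $x$ to $y$ is a nonzero analytic function of the positions of their vertices.)
\end{enumerate}
We quote a single result about FPP, namely the one that defines the geodesics under study. It is due to Hirsch, Neuh\"auser and Schmidt~\cite{HNS16}, and we use it in the form in which it precedes the statement of the theorem in~\cite[Section 1.1]{CH}.
\begin{enumerate}
\item[{\bf (P4)}] For each fixed $\hu\in S^1$, almost surely every $x\in X$ is the starting point of exactly one semi-infinite geodesic $\gamma_x$ with asymptotic direction $\hu$.
\end{enumerate}

\subsection{Coalescence of geodesics}

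Our main goal is the following result, which is~\cite[Theorem 1]{CH}.

\begin{theorem}
\label{coalThm}
Let $G$ be $\Del$ or $\Rng$, and let $\hu\in S^1$. Almost surely, for all $x,y\in X$, the geodesics $\gamma_x$ and $\gamma_y$ have a common vertex and coincide from this vertex on.
\end{theorem}

The proof in~\cite{CH} follows the Burton-Keane scheme, which requires shielding one geodesic from all others. The shield consists of two neighboring geodesics and a large rectangle from which all points are removed. Since the removal creates long new edges, that proof needs an auxiliary FPP model in which backtracking is forbidden, a description of the new edges, concentration estimates, a numerical bound on the time constant, and a case analysis of the routes past the rectangle.

None of these steps appears below. Instead, we pull the $k$th vertex of $\gamma_x$ a little towards its predecessor. For a positive fraction of the indices $k$, this leaves the graph structure intact and shortens $\gamma_x$ by at least a fixed amount. If $\gamma_y$ is disjoint from $\gamma_x$, then $y$ does not profit from the shortcut. So the difference between the distances from $x$ and from $y$ to infinity, a Busemann function, drops by that amount, however large $k$ is. On the other hand, the direction of the pull ensures that the moved point is still the $k$th vertex of the geodesic from $x$. The pull can therefore be undone, and it distorts probabilities only by a constant Jacobian. Approximation by local functions then shows that no measurable function of $X$ can keep noticing the pull as $k\to\infty$.

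Several ingredients have precedents. Busemann functions entered FPP through the work of Newman~\cite{New} and Hoffman~\cite{Hof}, and the planar trapping in Lemma~\ref{convLem} is standard in this area. Modifying the environment along a geodesic, at places supplied by a Peierls argument, is an idea of van den Berg and Kesten~\cite{BeK}. In work on bi-infinite geodesics for independent lattice weights, Damron and Hanson~\cite{DH} change one weight in order to shift a difference of Busemann functions, and the preprint~\cite{OAI} compares Busemann increments with weight perturbations of controlled density. The approximation step is modeled on the usual proof of the Hewitt-Savage zero-one law. Finally, Sepp\"al\"ainen~\cite{Sep} proved coalescence without the Burton-Keane argument for exponential last-passage percolation, using the exact solvability of that model. We are not aware of an earlier proof of coalescence along the present lines.

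\subsection{Geodesics leaving large disks}

Let $\chi_r$ be the number of edges through which some semi-infinite geodesic starting at $q(o)$ leaves $B_r(o)$ for the first time. Let $\chi_r(\hu,c)$ count those of them that meet the arc of $\partial B_r(o)$ with midpoint $r\hu$ and length $c$. The application of coalescence given in~\cite[Theorem 2]{CH} also has a short proof.

\begin{theorem}
\label{subThm}
For all $\hu\in S^1$ and $c>0$, we have $\E\chi_r(\hu,c)\to0$ and $r^{-1}\E\chi_r\to0$ as $r\to\infty$.
\end{theorem}

Section~\ref{pullSec} reduces Theorem~\ref{coalThm} to two propositions. The main one is proved in Section~\ref{keySec}, and the other, a Peierls estimate, in Section~\ref{densSec}. Section~\ref{subSec} deduces Theorem~\ref{subThm}.

\section{The perturbation argument}
\label{pullSec}

From now on, the direction $\hu$ is fixed.

\subsection{Convergence of finite geodesics}

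A sequence of paths \emph{converges} to a semi-infinite path $\gamma$ if each finite initial piece of $\gamma$ is an initial piece of all but finitely many of them.

\begin{lemma}
\label{convLem}
Almost surely, for every $x\in X$ and every sequence $(y_n)$ in $X$ with asymptotic direction $\hu$, the geodesics $\gamma_{x,y_n}$ converge to $\gamma_x$. Moreover, a vertex $v\notin\gamma_x$ lies on $\gamma_{x,y_n}$ for only finitely many $n$.
\end{lemma}

\begin{proof}
We may assume that (P4) holds for $\hu$ and for a countable dense set of directions. Since degrees are finite, every subsequence of $(\gamma_{x,y_n})$ has a further subsequence converging to a semi-infinite geodesic $\gamma$. For the first claim, it suffices to show that $\gamma$ has asymptotic direction $\hu$.

Let $I\subset S^1$ be a short open arc containing $\hu$ whose endpoints belong to the dense set, and let $\gamma^-,\gamma^+$ be the geodesics from $x$ directed towards these endpoints. By (P2) and (P3), two geodesics from $x$ never meet again once they have separated. Removing the common initial edges from $\gamma^-\cup\gamma^+$ thus leaves a simple curve that tends to infinity at both ends, and so cuts the plane into two open regions. Far from $o$, this curve lies in two arbitrarily thin cones around the endpoints of $I$, and it crosses almost every large circle about $o$ an odd number of times in each cone. Hence one region, $W$, eventually contains every sequence with asymptotic direction in $I$, and the other eventually contains every sequence with asymptotic direction outside the closure $\bar I$.

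For large $n$ we have $y_n\in W$. Since $\gamma_{x,y_n}$ cannot return to $\gamma^-\cup\gamma^+$ after leaving it, $\gamma_{x,y_n}$ is contained in $\gamma^-\cup\gamma^+\cup W$. The same is then true of $\gamma$, so all limiting directions of $\gamma$ lie in $\bar I$. As $I$ can be arbitrarily short, the first claim follows.

If $v\in\gamma_{x,y_n}$ for infinitely many $n$, then these paths all begin with $\gamma_{x,v}$, and so does their limit $\gamma_x$. This gives the second claim.
\end{proof}

The lemma applies to $q_n=q(n\hu)$. Indeed, $\P(|q_n-n\hu|>\sqrt n)=e^{-\pi n}$, and the distance to $X$ is a Lipschitz function. By the Borel-Cantelli lemma, almost surely
\begin{equation}
\label{qEq}
q(r\hu)/r\to\hu\qquad\text{as }r\to\infty.
\end{equation}

\subsection{Reduction of Theorem~\ref{coalThm} to two propositions}

Let $\delta\in(0,1/4]$. For distinct points $a,v$ of a locally finite set $\varphi$, put
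\[
v_a=v+\delta(a-v)\qquad\text{and}\qquad\varphi^{v,a}=(\varphi\setminus\{v\})\cup\{v_a\}.
\]
We call this operation \emph{pulling $v$ towards $a$}. It \emph{preserves} $G(\varphi)$ if $v_a\notin\varphi$ and the map that sends $v$ to $v_a$ and fixes all other points is a graph isomorphism from $G(\varphi)$ to $G(\varphi^{v,a})$. A vertex $v\in X$ is \emph{movable} if, for any two distinct neighbors $a,b$ of $v$,
\begin{enumerate}
\item[{\bf (M1)}] pulling $v$ towards $a$ preserves $G(X)$, and
\item[{\bf (M2)}] $|a-v_a|+|v_a-b|\le|a-v|+|v-b|-\delta^2$.
\end{enumerate}

The first proposition says that a geodesic that fails to coalesce has few movable vertices.

\begin{proposition}
\label{keyProp}
Let $\delta\in(0,1/4]$ and $P,P'\in\R^2$. Put $x=q(P)$ and $y=q(P')$, and write $\gamma_x=(x_0,x_1,\ldots)$. Then
\[
\lim_{k\to\infty}\P(\gamma_x\cap\gamma_y=\emptyset\text{ and $x_k$ is movable})=0.
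\]
\end{proposition}

The second one says that every path has many.

\begin{proposition}
\label{densProp}
There exist $\delta\in(0,1/4]$ and $\rho>0$ such that, almost surely, every semi-infinite path $(x_0,x_1,\ldots)$ in $G(X)$ satisfies
\[
\liminf_{n\to\infty}\frac1n\#\{1\le k\le n:\ x_k\text{ is movable}\}\ge\rho.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{coalThm}]
Take $\delta$ and $\rho$ from Proposition~\ref{densProp}. In the notation of Proposition~\ref{keyProp}, Fatou's lemma gives
\[
\rho\,\P(\gamma_x\cap\gamma_y=\emptyset)\le\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\P(\gamma_x\cap\gamma_y=\emptyset\text{ and $x_k$ is movable})=0.
\]
Every vertex equals $q(P)$ for some $P\in\Q^2$. Hence, almost surely, $\gamma_x$ and $\gamma_y$ meet for all $x,y\in X$. By (P2) they share a vertex $v$, and by (P4) both continue as $\gamma_v$.
\end{proof}

\section{Proof of Proposition~\ref{keyProp}}
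\label{keySec}

We first compute the effect of a pull on the Poisson law, then its effect on geodesics, and finally compare the two.

\subsection{A change of variables}

For every measurable $h\ge0$,
\begin{equation}
\label{meckeEq}
\E\sum_{\substack{a,v\in X\\a\ne v}}h(a,v_a,X^{v,a})=(1-\delta)^{-2}\,\E\sum_{\substack{a,v\in X\\a\ne v}}h(a,v,X).
\end{equation}
Indeed, the Mecke formula~\cite[Theorem 4.4]{LP} states that the expectation on the right equals $\iint\E h(a,v,X\cup\{a,v\})\,{\rm d}v\,{\rm d}a$. By the same formula, the one on the left equals $\iint\E h(a,v_a,X\cup\{a,v_a\})\,{\rm d}v\,{\rm d}a$, and for fixed $a$ the map $v\mapsto v_a$ has Jacobian $(1-\delta)^2$.

Fix a measurable set $\Reg$ of configurations with $\P(X\in\Reg)=1$ on which (P1)--(P4), \eqref{qEq} and the conclusions of Lemma~\ref{convLem} hold for the direction $\hu$. Taking $h(a,v,\varphi)=\one\{\varphi\notin\Reg\}$ in~\eqref{meckeEq} shows that, almost surely, all the configurations $X^{v,a}$ belong to $\Reg$ as well. We work on this event.

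We regard $x=q(P)$, $y=q(P')$, $\gamma_x$ and $\gamma_y$ as functions of the configuration. They are measurable on $\Reg$, since $\gamma_x$ and $\gamma_y$ are limits of finite geodesics. Let $F\subset\Reg$ be the set of configurations in which $\gamma_x\cap\gamma_y=\emptyset$, and define on $\Reg$ the Busemann function
\[
\beta=\limsup_{n\to\infty}\big(\ell(x,q_n)-\ell(y,q_n)\big).
\]
It is finite, because $|\beta|\le\ell(x,y)$.

\subsection{Pulling the $k$th vertex}

For $k\ge1$, let $X_k=X^{x_k,x_{k-1}}$ be the result of pulling $x_k$ towards $x_{k-1}$. The sets $X$ and $X_k$ differ only on the segment $[x_{k-1},x_k]$, and $\langle x_k,\hu\rangle\to\infty$. So, almost surely, for every $R>0$,
\begin{equation}
\label{localEq}
X_k\cap B_R(o)=X\cap B_R(o)\qquad\text{for all large $k$}.
\end{equation}
Let $E_k$ be the event that $x_k$ is movable and that $q(P)$ and $q(P')$ are the same in $X_k$ as in $X$. By~\eqref{localEq}, the second condition has probability tending to $1$. It therefore suffices to prove that
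\begin{equation}
\label{goalEq}
\lim_{k\to\infty}\P(E_k,\,X\in F)=0.
\end{equation}

\begin{lemma}
\label{pullLem}
Almost surely on $E_k$, the following holds, with $a=x_{k-1}$ and $v=x_k$.
\begin{enumerate}
\item[(i)] In $G(X_k)$, the geodesic from $x$ with direction $\hu$ begins with $(x_0,\ldots,x_{k-1},v_a)$.
\item[(ii)] If $X_k\in F$, then $\beta(X_k)\le\beta(X)-\delta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M1), we may identify $v_a$ with $v$ and view $G(X)$ and $G(X_k)$ as one graph carrying old and new edge lengths. These differ only on the edges at $v$. Primes will refer to the new lengths. By~\eqref{qEq}, the vertex $q_n$ is the same in both configurations when $n$ is large.

The pull shortens the edge from $a$ to $v$ by exactly $t=|v-v_a|$, and it shortens no edge by more than $t$. A path from $x$ to $v$ contains only one edge at $v$, so its length drops by at most $t$. The path $(x_0,\ldots,x_k)$ was the shortest one, and its length drops by exactly $t$. Hence
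\[
\gamma'_{x,v}=(x_0,\ldots,x_k).
\]
By Lemma~\ref{convLem}, for large $n$ the old geodesic $\gamma_{x,q_n}$ begins with $(x_0,\ldots,x_{k+1})$. So (M2) with $b=x_{k+1}$ yields
\begin{equation}
\label{gainEq}
\ell'(x,q_n)\le\ell(x,q_n)-\delta^2.
\end{equation}
Paths avoiding $v$ keep their length. Thus~\eqref{gainEq} forces $\gamma'_{x,q_n}$ to pass through $v$, and hence to begin with $\gamma'_{x,v}$. Letting $n\to\infty$ and using Lemma~\ref{convLem} for $X_k$ proves (i).

If $X_k\in F$, then $v\notin\gamma'_y$ by (i). By Lemma~\ref{convLem}, for large $n$ the geodesic $\gamma'_{y,q_n}$ avoids $v$ as well. Its old and new lengths then agree, so $\ell'(y,q_n)\ge\ell(y,q_n)$. Together with~\eqref{gainEq}, this proves (ii).
\end{proof}

\subsection{Measurable functions do not notice a distant pull}

\begin{lemma}
\label{contLem}
For every measurable $f:\Reg\to\R$ and every $\eps>0$,
\[
\lim_{k\to\infty}\P\big(E_k,\,|f(X_k)-f(X)|\ge\eps\big)=0.
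\]
\end{lemma}

\begin{proof}
We first claim that, for every $k\ge1$ and every measurable $A\subset\Reg$,
\begin{equation}
\label{densityEq}
\P(E_k,\,X_k\in A)\le2\,\P(X\in A).
\end{equation}
Let $h(a,v,\varphi)$ be the indicator that $\varphi\in A$ and that $(a,v)$ is the $k$th oriented edge of the geodesic in $G(\varphi)$ from $q(P)$ with direction $\hu$. The sum on the right of~\eqref{meckeEq} equals $\one\{X\in A\}$. On $E_k\cap\{X_k\in A\}$, the pair $(x_{k-1},x_k)$ contributes $1$ to the sum on the left, by Lemma~\ref{pullLem}(i). Since $(1-\delta)^{-2}\le2$, the claim follows.

Now let $\eta>0$. The $\sigma$-fields generated by $X\cap B_R(o)$, $R>0$, together generate that of $X$. So there exist $R$ and a measurable function $g$, depending only on the configuration in $B_R(o)$, such that $A=\{|f-g|\ge\eps/2\}$ satisfies $\P(X\in A)\le\eta$. If $|f(X_k)-f(X)|\ge\eps$, then $X\in A$, or $X_k\in A$, or $g(X_k)\ne g(X)$. By~\eqref{densityEq} and~\eqref{localEq}, the probability in the lemma is at most $\eta+2\eta+o(1)$ as $k\to\infty$. Since $\eta$ is arbitrary, we are done.
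\end{proof}

\begin{proof}[Proof of Proposition~\ref{keyProp}]
Suppose that $E_k$ occurs and $X\in F$. If $X_k\notin F$, then the pull changes $\one_F$ by $1$. If $X_k\in F$, then it changes $\beta$ by at least $\delta^2$, by Lemma~\ref{pullLem}(ii). Hence Lemma~\ref{contLem}, applied to $f=\one_F$ and to $f=\beta$, gives~\eqref{goalEq}.
\end{proof}

\section{Proof of Proposition~\ref{densProp}}
\label{densSec}

Geodesics play no role in this section. We give a local condition under which all vertices near a given site are movable, and then apply a Peierls argument.

\subsection{Good sites}

Let $L>0$. For a site $z\in L\Z^2$, put $Q_z=z+[-L/2,L/2]^2$ and $D_z=B_{14L}(z)$. We call $z$ \emph{good} if
\begin{enumerate}
\item[{\bf (G1)}] every open disk of radius $L$ inside $D_z$ contains at least two points of $X$, and
\item[{\bf (G2)}] for all distinct $a,v,b\in X\cap D_z$, inequality (M2) holds and pulling $v$ towards $a$ preserves the finite graph $G(X\cap D_z)$.
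\end{enumerate}
Otherwise $z$ is \emph{bad}. This depends only on $X\cap D_z$.

\begin{lemma}
\label{probLem}
For every $p>0$ there exist $L>0$ and $\delta\in(0,1/4]$ such that each site is bad with probability at most $p$.
\end{lemma}

\begin{proof}
There is a finite family of disks of radius $L/2$, whose number does not depend on $L$, such that each disk in (G1) contains one of them. So (G1) fails with probability at most $p/2$ if $L$ is large. Fix such an $L$.

The graph $G(X\cap D_z)$ is determined by finitely many comparisons. These concern the position of a point relative to the circle through three others if $G=\Del$, and the order of two distances if $G=\Rng$. By (P1) they are all strict, so they survive every sufficiently small pull. Moreover, if $\theta<\pi$ is the angle at $v$ of the triangle $avb$, then as $\delta\to0$,
\[
|a-v|+|v-b|-|a-v_a|-|v_a-b|=\delta|a-v|(1+\cos\theta)+O(\delta^2).
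\]
Hence, almost surely, (G2) holds for all sufficiently small $\delta$. In particular, it fails with probability at most $p/2$ for a small deterministic $\delta$.
\end{proof}

\begin{lemma}
\label{goodLem}
If $z$ is good, then every edge of $G(X)$ that meets $Q_z$ has both endpoints in $B_{5L}(z)$, and every vertex in $B_{5L}(z)$ is movable.
\end{lemma}

\begin{proof}
Write $B_r=B_r(z)$. A window of $\{x,y\}$ is convex, and its closure contains $[x,y]$. If its diameter is $d$, it contains an open disk of radius $d/4$. For the lens, this is because $d=\sqrt3|x-y|$ and the lens contains the open disk with diameter $[x,y]$. We deduce the following.
\begin{enumerate}
\item[$(*)$] If the closure of a window $U$ meets $B_{10L}$ and $U$ contains at most one point of $X\cap D_z$, then $U$ has diameter less than $4L$. In particular, $U\subset D_z$.
\end{enumerate}
Otherwise, shrink $U$ to diameter $4L$ by a homothety centered at a point of $\bar U\cap B_{10L}$. The image lies in $U\cap D_z$ and contains an open disk of radius $L$, contrary to (G1).

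By $(*)$, edges meeting $B_{10L}$ are shorter than $4L$. Since $Q_z\subset B_L$, this gives the first claim. Now let $v\in X\cap B_{5L}$ have distinct neighbors $a$ and $b$. Then $a,b\in B_{9L}$ and $v_a\in B_{6L}$, so (G2) gives (M2) and $v_a\notin X$.

For (M1), put $X'=X^{v,a}$ and identify $v_a$ with $v$. Note that a window avoiding $X'\cap D_z$ contains at most one point of $X\cap D_z$, namely $v$. Consider any pair of vertices.

Suppose first that both lie in $B_{10L}$. By $(*)$, the pair is an edge of $G(X)$ if and only if it is an edge of $G(X\cap D_z)$, and the same holds with $X'$ in place of $X$. The two finite graphs agree by (G2), so the pull does not change the status of the pair.

Suppose next that one of the two lies outside $B_{10L}$, and that the pair is an edge of $G(X)$ or of $G(X')$, with empty window $U$. By $(*)$, the closure of $U$ misses $B_{6L}$, and so contains neither $v$ nor $v_a$. Hence the pair does not involve the moved point, and $U$ is an empty window for it in both configurations.
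\end{proof}

\subsection{The Peierls argument}

\begin{proof}[Proof of Proposition~\ref{densProp}]
Put $K=29^2$, choose $L$ and $\delta$ by Lemma~\ref{probLem} with $p=64^{-2K}$, and put $C=2L^2+4$. An \emph{animal} is a finite subset of $L\Z^2$ that is connected for the nearest-neighbor relation. At most $16^m$ animals with $m$ sites contain a given site, since each is the range of a walk of $2(m-1)$ steps from that site.

Fix an animal $\Lambda$ with $m$ sites. Reducing coordinates modulo $29L$ splits $L\Z^2$ into $K$ classes. Within a class the disks $D_z$ are disjoint, so the sites are bad independently. If at least half the sites of $\Lambda$ are bad, then at least $m/(2K)$ bad sites of $\Lambda$ lie in one class. By a union bound over subsets of $\Lambda$, this has probability at most
\[
2^mp^{m/(2K)}=32^{-m}.
\]
Next, the number of points of $X$ in $\bigcup_{z\in\Lambda}Q_z$ is Poisson with mean $mL^2$. By the exponential Markov inequality, it exceeds $Cm$ with probability at most $e^{(e-1)mL^2-Cm}\le32^{-m}$. By the Borel-Cantelli lemma, the following therefore holds almost surely for every site $z_0$. Each sufficiently large animal $\Lambda\ni z_0$ has at least $\#\Lambda/2$ good sites, and its squares contain at most $C\,\#\Lambda$ points of $X$.

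Given a semi-infinite path $(x_0,x_1,\ldots)$, let $\Lambda_n$ be the set of sites whose squares meet the polygonal line $(x_1,\ldots,x_n)$. As the squares are closed, these sets are animals. They have a site in common, and $\#\Lambda_n\to\infty$. For large $n$ we thus have $n\le C\,\#\Lambda_n$, and $\Lambda_n$ contains at least $n/(2C)$ good sites. By Lemma~\ref{goodLem}, each of these is within distance $5L$ of a movable vertex among $x_1,\ldots,x_n$. A vertex is within distance $5L$ of at most $121$ sites, so the proposition holds with $\rho=1/(242C)$.
\end{proof}

This completes the proof of Theorem~\ref{coalThm}.

\section{Proof of Theorem~\ref{subThm}}
\label{subSec}

As in~\cite{CH}, we follow the scheme of~\cite{Cou}, which compares the geodesics from a distant root with the geodesics $\gamma_x$. Here Lemma~\ref{convLem} provides the comparison.

\medskip
\textbf{Step 1.} \emph{Almost surely, $T_v=\{x\in X:v\in\gamma_x\}$ is finite for every $v\in X$.}
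Call the vertex following $x$ on $\gamma_x$ the \emph{successor} of $x$. By (P4), $\gamma_x$ is obtained by taking successors repeatedly. Let $S$ be the stationary point process of those $v$ for which $T_v$ is infinite. Each point of $S$ has its successor in $S$. Since degrees are finite, it is also the successor of at least one point of $S$. By stationarity, the expected number of points of $S$ whose successor lies in $[0,1)^2$ equals the expected number of points of $S$ in $[0,1)^2$. Hence, almost surely, each point of $S$ is the successor of exactly one point of $S$.

So $S$ is a disjoint union of bi-infinite paths, and by Theorem~\ref{coalThm} there is at most one. If this path exists, then for all large integers $j$ it has a last intersection with the line $\{P:\langle P,\hu\rangle=j\}$. For fixed $j$, the law of this point, on the event that it exists, is a finite translation-invariant measure on the line. It must vanish, so $S$ is almost surely empty.

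\medskip
\textbf{Step 2.} \emph{Conclusion.}
Let $N_r$ be the number of edges that meet $B_c(o)$ and lie on a semi-infinite geodesic from $q(r\hu)$. The map $P\mapsto r\hu-P$ preserves the law of $X$, so $\E\chi_r(\hu,c)\le\E N_r$.

Let $v\in X$. By Step 1, only finitely many vertices $x\notin T_v$ are adjacent to $T_v$. By Lemma~\ref{convLem} and~\eqref{qEq}, for large $r$ all of them satisfy $v\notin\gamma_{x,q(r\hu)}$. But a semi-infinite geodesic from $q(r\hu)$ through $v\in T_v$ would later leave $T_v$, and so visit such a vertex $x$. Hence no such geodesic exists for large $r$.

The number of all edges meeting $B_c(o)$ has finite mean. This follows from the Mecke formula, since an edge $[x,y]$ leaves one of the two open half-disks with diameter $[x,y]$ empty. Therefore $N_r\to0$ almost surely, and $\E\chi_r(\hu,c)\to0$ by dominated convergence. Finally, covering $\partial B_r(o)$ by arcs of length $1$ and using isotropy gives $\E\chi_r\le\lceil2\pi r\rceil\,\E\chi_r(\hu,1)=o(r)$. \qed

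\end{document}
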